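\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\sigma}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\begin{center}
{\Large \bf The highest logarithm of the string coupling in every $D^{2n}\R^4$ interaction from nested divergences in maximal supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The coefficient functions of the $D^{2n}\R^4$ interactions of type II string theory on $T^d$ contain logarithms of the string coupling $g_d$, which are known completely for the BPS interactions $n\leq 3$. In $4,6,8$ and $10$ dimensions we determine the highest power of $\ln g_d$, and its U--duality invariant coefficient, for every $n$. We prove that this coefficient never vanishes. In six dimensions and for odd $n$ it is obtained in closed form. It follows that the four graviton amplitude of maximal supergravity diverges at every loop order $L\geq3$, $L\geq1$ and $L\geq2$ in $6$, $8$ and $10$ dimensions respectively. In four dimensions, a seven loop divergence would force a divergence at every higher order. We also show that a proposed term $\E_{D^2\R^4}(\ln g_d)^2$ in the four dimensional $D^6\R^4$ coupling cancels.
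\end{abstract}

\section{Introduction}

The four graviton amplitude of type II string theory on $\mathbb{R}^{9-d,1}\times T^d$ gives rise to an infinite series of interactions $D^{2n}\R^4$, whose coefficient functions in the Einstein frame are U--duality invariant. Those with $n=0,2,3$ are BPS protected and are well understood~\cite{GRV1,GRV2,DGPR,Pioline,BK,BKP}. At weak coupling they contain powers of the T--duality invariant coupling $g_d$. In particular dimensions $D=10-d$ they also contain logarithms~\cite{GRV2,DGPR,Pioline},
\begin{align}\label{known}
\E_{\R^4}^{non-an}&=\tfrac{4\pi}{3}\ln g_2\,\delta_{D,8},\nonumber\\
\E_{D^4\R^4}^{non-an}&=\tfrac{16\pi^2}{15}\ln g_3\,\delta_{D,7}+\E_{\R^4}\ln g_4\,\delta_{D,6},\nonumber\\
\E_{D^6\R^4}^{non-an}&=\Big[\tfrac{4\pi^2}{27}(\ln g_2)^2+\tfrac{2\pi}{9}\big(\tfrac{\pi}{2}+\E^{an}_{\R^4}\big)\ln g_2\Big]\delta_{D,8}+5\zeta(3)\ln g_4\,\delta_{D,6}\nonumber\\
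&\quad+\tfrac{20}{9}\E_{\R^4}\ln g_5\,\delta_{D,5}+\tfrac{5}{\pi}\E_{D^4\R^4}\ln g_6\,\delta_{D,4},
\end{align}
which reflect the ultraviolet divergences of maximal supergravity. Basu~\cite{Basu} derived the moduli dependent terms in \eqref{known} from nested divergences of the two and three loop amplitudes, and proposed the further contribution
\be\label{extra}
\E_{D^6\R^4}^{non-an}\supset-\frac{25}{4\pi^2}\,\E_{D^2\R^4}(\ln g_6)^2\,\delta_{D,4}.
\ee
He also suggested extending the analysis to non--BPS interactions, as far as the known loop integrands allow.

For these interactions, which have $n\geq4$, less is known. The logarithms at genus one and the one loop divergences with $D^{2n}\R^4$ insertions have been studied in~\cite{GRV3,Basu2,DG,Edison}, and some two loop terms in~\cite{BDDPR,GRV4,Pioline2}. The leading discontinuities at any genus have been obtained from iterated cuts in a single channel~\cite{HPS}. The dependence on $\ln g_d$ also involves nested divergences in which the channel changes from one step to the next.

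Here we find the highest power of $\ln g_d$ at every order in the derivative expansion, in all even dimensions $4\leq D\leq10$. Write the local part of the amplitude as $\R^4\sum_n\E^{(n)}$, where $\E^{(n)}$ is a symmetric polynomial of degree $n$ in the Mandelstam variables. With $\s_n=s^n+t^n+u^n$,
\be
\E^{(0)}=\E_{\R^4},\quad \E^{(1)}=0,\quad \E^{(2)}=\E_{D^4\R^4}\s_2,\quad \E^{(3)}=\E_{D^6\R^4}\s_3,\quad \E^{(4)}=\E_{D^8\R^4}\s_2^2,
\ee
and $\E^{(5)}=\E_{D^{10}\R^4}\s_2\s_3$. We show that for every $n\geq2$ the degree of $\E^{(n)}$ in $\ln g_d$ is \emph{exactly}
\be\label{main}
N_4=n-2,\qquad N_6=\Big\lfloor\frac n2\Big\rfloor,\qquad
N_8=\begin{cases}(n+3)/3,&n\equiv0 \bmod 3,\\ (n-4)/3,&n\equiv1\bmod 3,\\ (n-2)/3,&n\equiv2\bmod 3,\end{cases}
\qquad N_{10}=\Big\lfloor\frac n4\Big\rfloor
\ee
in $D=4,6,8,10$ respectively. The coefficient of the highest power is given in \eqref{lead4}--\eqref{lead10}. We use $\simeq$ to denote this term. For example, in six dimensions
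\be\label{closed}
\E^{(2k+1)}\simeq\zeta(3)\,\frac{2k+3}{k\cdot k!}\,\s_{2k+1}\,(\ln g_4)^k\qquad\text{for all }k\geq1 .
\ee
This is the leading divergence of supergravity at $k+2$ loops, and extends the three loop result of~\cite{BCDJR} to all orders. In four dimensions the coefficient of every individual monomial $\s_2^j\s_3^i$ in $\E^{(n)}$ has degree $n-2$. We also find that \eqref{extra} is cancelled by a contribution omitted in~\cite{Basu}.

The idea that leading logarithms follow from one loop divergences is old~\cite{Weinberg,BC}. It has been formulated with partial waves in~\cite{KPV}, and applied at all loops to maximal super Yang--Mills theory in~\cite{Kazakov}. We use it together with the unitarity method for anomalous dimensions~\cite{CHW,Baratella}. By itself it only bounds the power of the logarithm, since the three channels contribute with different signs and might cancel. The main work below is to show that they never do.

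In section 2 we state our assumptions and obtain the one loop divergences with arbitrary insertions. In section 3 we identify the nested divergences that give the highest logarithm. In section 4 we prove that their sum is non--zero in each dimension, examine \eqref{extra}, and draw the consequences for supergravity.

\section{The structure of the four graviton amplitude and its divergences}

\subsection{The amplitude and its partial waves}

The Planck length is $l_D=g_d^{2/(D-2)}l_s$, with $2\kappa_D^2=(2\pi)^{D-3}l_D^{D-2}$. We measure $s,t,u$ in units of $4/l_D^2$. By supersymmetry, all four point amplitudes of the massless multiplet are $\R^4$ times a single symmetric function
\be
F=\frac{1}{stu}+\E(s,t,u)+\text{loops},\qquad \E=\sum_n\E^{(n)} .
\ee
The normalization is that of \eqref{known}. We define
\be
a=\frac{D-4}{2},\quad \nu=a+1,\quad x=-\frac ts,\quad z=1-2x,\quad w=x(1-x)=\frac{tu}{s^2},
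\ee
and use as generators of the symmetric polynomials
\be
p=stu=\tfrac13\s_3=s^3w,\qquad q=\tfrac12\s_2=s^2(1-w).
\ee

Let $\langle\,\cdot\,\rangle$ be the angular average, which is the average over $0\leq x\leq1$ with weight $w^a$. Let $C_\ell(z)$ be the corresponding Gegenbauer polynomials, normalized by $C_\ell(1)=1$. Then $\langle C_\ell C_{\ell'}\rangle=\delta_{\ell\ell'}/d_\ell$, where $d_\ell$ is the dimension of the spin $\ell$ representation of $SO(D-1)$. A homogeneous polynomial of degree $n$ has the expansion
\be
P=s^n\sum_{\ell\leq n}d_\ell P_\ell\,C_\ell(z),\qquad P_\ell=\langle PC_\ell\rangle\big|_{s=1},
\ee
and only even $\ell$ occur if $P$ is symmetric. The Rodrigues formula gives, for $n>-a-1$,
\be\label{moment}
\langle x^nC_\ell\rangle=(-1)^\ell\,\frac{(a+1)_n}{(2a+2)_n}\,\frac{n(n-1)\cdots(n-\ell+1)}{(n+2a+2)_\ell},
\ee
where $(y)_n=\Gamma(y+n)/\Gamma(y)$. Taking $n=-1$ and using $1/w=1/x+1/(1-x)$, we obtain the even partial waves of the supergravity tree amplitude,
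\be\label{treepw}
\Big(\frac1{stu}\Big)_\ell=\frac{2(2a+1)}{a}\,\gamma_\ell,\qquad \gamma_\ell=\frac{\ell!}{(2a+1)_\ell}.
\ee

\subsection{The running couplings}

We work in the usual framework of effective field theory, and rely on three inputs.

(I) The low energy amplitudes are those of maximal supergravity together with its local supersymmetric interactions, renormalized at a scale $\mu$ by minimal subtraction. The couplings at $\mu=1/l_s$ are fixed by matching to string perturbation theory and contain no $\ln g_d$. The U--duality invariant coefficient functions are the couplings at $\mu=1/l_D$. This is what is meant by the non--analytic terms in~\cite{GRV2,Pioline,Basu}. Thus we need the evolution in $\lambda=-\ln(\mu^2l_s^2)$ from $\lambda=0$ to
\be\label{lam}
\lambda=\frac{4}{D-2}\ln g_d .
\ee

(II) The three point amplitudes are uncorrected, and the only higher derivative invariants with fewer than fourteen derivatives are $\R^4$ and $D^4\R^4$, with their moduli dependent completions~\cite{inv}.

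(III) Pure supergravity has the divergences in $D=8$ at one loop and in $D=6$ at three loops that appear in \eqref{known}. In $D=10$ it is finite at one loop, and at two loops it has a simple pole which is a non--zero multiple of $\s_2\s_3\propto\s_5$~\cite{BDDPR}. These contribute to $d\E/d\lambda$ the terms
\be\label{sources}
\mathcal S_6=5\zeta(3)\s_3,\qquad \mathcal S_8=2\pi,\qquad \mathcal S_{10}=\beta\,\s_5,\quad\beta\neq0 .
\ee
In $D=4$ the $\R^4$ and $D^4\R^4$ couplings do not run, and the running of $D^6\R^4$ has no constant term and no term linear in the $\R^4$ interaction, as in \eqref{known}. We set $\mathcal S_4=0$.

Let $c_I$ be the coefficients, in Planck units, of all the on--shell local vertices at a given point in moduli space. They have any number of legs, so derivatives of coefficient functions are included. Give a vertex with $2h+2$ derivatives the weight $h$. Then $D^{2n}\R^4$ has weight $n+3$, and by (II)
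\be\label{gap}
h=3,\quad h=5,\quad\text{or}\quad h\geq6 .
\ee
Every loop carries a factor $\kappa_D^2$, of weight $\nu$. Hence $dc_I/d\lambda$ is a polynomial in the couplings, and a monomial $\prod_Jc_J$ can appear at $L\geq1$ loops only if
\be\label{count}
h_I=\nu L+\sum_Jh_J .
\ee

\subsection{The one loop divergences with arbitrary insertions}

The one loop running of a four point coupling is fixed by two particle cuts, which have a four point tree amplitude on either side. Vertices with more legs enter only through tadpoles and external bubbles, which have no logarithmic divergence for $D>4$. Thus \emph{at one loop, four point couplings are renormalized only by four point couplings.}

The sum over the multiplet in the cut produces a factor $s^4$~\cite{BDDPR}. Equivalently, the axio--dilaton amplitude $\mathcal M=4\kappa_D^2s^4F/l_D^2$ obeys ${\rm Im}\,\mathcal M=\frac14\int d\Phi_2\,\mathcal M\mathcal M^*$~\cite{GPV}. The total phase space is $\Omega\,s^al_D^{4-D}/[8(2\pi)^{D-2}]$, where $\Omega$ is the volume of $S^{D-2}$. The one loop cut is therefore
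\be\label{cut}
{\rm Im}\,F=\pi b_D\,s^{\nu+3}\sum_\ell d_\ell\,\Big\langle\Big(\frac1{stu}+\E\Big)C_\ell\Big\rangle^2C_\ell(z),\qquad b_D=\frac{\Omega}{32\pi^2}.
\ee
For even $D>4$, the terms in \eqref{cut} that involve $\E$ have the form $\pi X_s$ with $X_s$ a polynomial. The amplitude then contains $-\cyc X_s\ln(-s/\mu^2)$, where the sum is over the three channels. Independence of $\mu$ requires that $\cyc X_s$ appear in $d\E/d\lambda$. Using \eqref{treepw} and \eqref{sources}, we obtain
\be\label{flow}
\frac{d\E}{d\lambda}=\mathcal S_D+c_D\,T\E+b_D\,B(\E,\E)+\ldots,\qquad c_D=\frac{4(2a+1)}{a}\,b_D,
\ee
where the omitted terms all have $L\geq2$. For $P$ and $P'$ of degrees $n$ and $n'$,
\be\label{TB}
TP=\cyc s^{n+\nu}\sum_\ell d_\ell\,\gamma_\ell P_\ell\,C_\ell(z),\qquad
B(P,P')=\cyc s^{n+n'+\nu+3}\sum_\ell d_\ell\,P_\ell P'_\ell\,C_\ell(z).
\ee
The constants are
\be
(c_6,b_6)=\Big(1,\frac1{12}\Big),\qquad(c_8,b_8)=\Big(\frac\pi3,\frac\pi{30}\Big),\qquad(c_{10},b_{10})=\Big(\frac{4\pi^2}{45},\frac{\pi^2}{105}\Big).
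\ee

In four dimensions there are also infrared divergences. For general $a$, the amplitude with one insertion of $P$ consists of triangles and bubbles, and \eqref{cut} fixes it to be
\be
-\frac{\pi c_D}{\sin\pi a}\cyc s^{n+1}(-s)^a\sum_\ell d_\ell\,\gamma_\ell P_\ell\,C_\ell(z).
\ee
As $a\to0$ we have $c_D\to1/(2\pi a)$ and $\gamma_\ell=1-2aH_\ell+O(a^2)$, where $H_\ell=\sum_{k\leq\ell}1/k$. The $1$ in $\gamma_\ell$ gives $P$ times a sum of ultraviolet finite scalar triangles. Its pole, proportional to $P\cyc s\ln(-s)$, is the universal soft divergence. Gravity has no collinear divergences~\cite{IR}, so the remaining pole is ultraviolet. Hence \eqref{flow} holds in $D=4$ with the replacement
\be\label{U}
c_DT\to\frac1\pi U,\qquad UP=-\cyc s^{n+1}\sum_\ell d_\ell\,H_\ell P_\ell\,C_\ell(z).
\ee

As a check, $T1=\s_\nu$ and $U\s_2=\frac52\s_3$. With \eqref{lam}, these reproduce the coefficients $1$, $2\pi/9$ and $5/\pi$ of the moduli dependent terms of \eqref{known} in $D=6,8,4$, as well as $4\pi^2/27$. In $D=10$ we find
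\be
c_{10}\,T\big(2\zeta(3)+\zeta(5)\s_2\big)=\frac{4\pi^2\zeta(3)}{45}\s_2^2+\frac{\pi^2\zeta(5)}{315}\big(11\s_2^3+14\s_3^2\big).
\ee
This agrees with the logarithmic dependence on the modular cutoff of the genus one amplitude, obtained in~\cite{DG} by integrating modular graph functions.

\section{The highest logarithms: preliminaries}

Since $h_J<h_I$ in \eqref{count}, the evolution equations can be solved by iteration, and each $c_I(\lambda)$ is a polynomial in $\lambda$. Its terms are labelled by rooted trees, which we call nestings. Each node $v$ of a nesting is an $L_v$ loop term in the evolution equations, and each leaf is an initial value $c_J(0)$. A node with no inputs is a divergence of pure supergravity, and we call it primitive. A nesting with $k$ nodes is proportional to $\lambda^k$. Summing \eqref{count} over the nodes, a nesting that contributes to $\E^{(n)}$ satisfies
\be\label{deficit}
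n+3=\nu k+\delta,\qquad \delta=\nu\sum_v(L_v-1)+\sum_{\rm leaves}h_J .
\ee
The highest power of $\lambda$ thus comes from the nestings with the smallest $\delta$ congruent to $n+3$ modulo $\nu$. By section 2.3, any line joined to the root only through one loop nodes is a four point coupling. We now list the minimal nestings, using \eqref{gap}.

\medskip\noindent
{\it Four dimensions} ($\nu=1$). By (III), every node has an output of weight $h\geq6$. Choose a node with no further nodes below it. Together with its leaves it contributes $h-1\geq5$ to $\delta$. Equality $\delta=5$ requires $h=6$, and that the rest of the nesting be a chain of one loop nodes. The chosen node is then the running of $\E_{D^6\R^4}$, which by (III) is the one loop term. Therefore
\be\label{lead4}
\E^{(n)}\simeq\E_{D^4\R^4}\,\frac{1}{(n-2)!}\Big(\frac{2\ln g_6}{\pi}\Big)^{n-2}U^{n-2}\s_2 .
\ee

\noindent
{\it Six dimensions} ($\nu=2$). A primitive node has weight $2L$, so $L\geq3$ and it contributes at least $4$ to $\delta$. Every nesting has a leaf or a primitive node. For even $n$ the minimum is $\delta=3$, from a single $\R^4$ leaf. For odd $n$ it is $\delta=4$, from a single three loop primitive node. In both cases all other nodes have one loop, so
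\be\label{lead6}
\E^{(2k)}\simeq\E_{\R^4}\frac{(\ln g_4)^k}{k!}\,T^k1,\qquad
\E^{(2k+1)}\simeq5\zeta(3)\frac{(\ln g_4)^k}{k!}\,T^{k-1}\s_3 .
\ee

\noindent
{\it Eight dimensions} ($\nu=3$). A multiloop node contributes a positive multiple of $3$ to $\delta$, and $\delta=1,2,4$ cannot occur. The minima in the three residue classes are $\delta=0,5,7$. In each case all nodes have one loop, and there is respectively no leaf, one $D^4\R^4$ leaf, or one $D^8\R^4$ leaf. Thus, with $\lambda=\frac23\ln g_2$,
\be\label{lead8}
\E^{(3k-3)}\simeq F_k\lambda^k,\qquad \E^{(3k+2)}\simeq\E_{D^4\R^4}G_k\lambda^k,\qquad \E^{(3k+4)}\simeq\E_{D^8\R^4}G'_k\lambda^k .
\ee
Here $F_1=2\pi$, $G_0=\s_2$, and
\begin{align}\label{rec8}
(k+1)F_{k+1}&=\frac\pi3TF_k+\frac\pi{30}\sum_{i=1}^{k-1}B(F_i,F_{k-i}),\nonumber\\
(k+1)G_{k+1}&=\frac\pi3TG_k+\frac\pi{15}\sum_{i=1}^{k}B(F_i,G_{k-i}).
\end{align}
The $G'_k$ obey the same recursion as the $G_k$, with $G'_0=\s_2^2$.

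\medskip\noindent
{\it Ten dimensions} ($\nu=4$). A primitive node has $L\geq2$, so every nesting has $\delta\geq3$. A multiloop node with inputs forces $\delta\geq7$. The minima are $\delta=3,4,5,6$. They come respectively from an $\R^4$ leaf, the two loop primitive node, a $D^4\R^4$ leaf, and either a $D^6\R^4$ leaf or two $\R^4$ leaves. With $y=c_{10}\lambda=\frac{2\pi^2}{45}\ln g_0$, we get
\begin{align}\label{lead10}
\E^{(4k)}&\simeq\E_{\R^4}\frac{y^k}{k!}T^k1,&\E^{(4k+1)}&\simeq\frac{\beta}{c_{10}}\frac{y^k}{k!}T^{k-1}\s_5,\nonumber\\
\E^{(4k+2)}&\simeq\E_{D^4\R^4}\frac{y^k}{k!}T^k\s_2,&\E^{(4k+3)}&\simeq\frac{y^k}{k!}\big(\E_{D^6\R^4}T^k\s_3+\E_{\R^4}^2W_k\big),
\end{align}
where $W_0=0$ and
\be\label{rec10}
W_{k+1}=TW_k+\frac3{28}\sum_{i=0}^k\binom ki B(T^i1,T^{k-i}1).
\ee

The coefficient functions on the right hand sides of \eqref{lead4}--\eqref{lead10} do not run in the dimension in question. Hence their values at $\lambda=0$ are the full U--duality invariant functions. They are positive at weak coupling, where the genus zero term dominates.

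We have shown that the degrees in \eqref{main} are upper bounds. To show that they are attained, we must prove that the polynomials in \eqref{lead4}--\eqref{lead10} do not vanish.

\section{The highest logarithms: the detailed analysis}

\subsection{Six dimensions}

For $a=1$ we have $\gamma_\ell=2/[(\ell+1)(\ell+2)]$, and the Gegenbauer equation is $\partial_x^2(wC_\ell)=-(\ell+1)(\ell+2)C_\ell$. So if $P=s^nf(x)$, then
\be\label{ode}
TP=\cyc s^{n+2}\,\frac{\Phi(x)}{w},\qquad\Phi''=-2f,\qquad\Phi(0)=\Phi(1)=0 .
\ee

Take $P=\s_m$ with $m$ odd, so that $f=1-x^m-(1-x)^m$. Then
\be
\Phi=w-\frac{2\,[1-x^{m+2}-(1-x)^{m+2}]}{(m+1)(m+2)} .
\ee
The square bracket equals $\s_{m+2}/s^{m+2}$, which has a symmetric numerator. Moreover $\cyc1/w=\s_3/p=3$. Hence the odd power sums close under $T$:
\be
T\s_m=\Big[1-\frac{6}{(m+1)(m+2)}\Big]\s_{m+2}=\frac{(m-1)(m+4)}{(m+1)(m+2)}\,\s_{m+2}.
\ee
The product over $m=3,5,\ldots,2k-1$ telescopes to
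\be
T^{k-1}\s_3=\frac{2k+3}{5k}\,\s_{2k+1}.
\ee
Substituting in \eqref{lead6} proves \eqref{closed}.

Now let $n$ be even, and let $P$ be non--zero and non--negative for all real $s,t$. Then $f\geq0$ on the real line, so $\Phi$ is concave and is not identically zero. As $\Phi$ vanishes at $0$ and $1$, it is non--negative between these points and non--positive outside, just like $w$. Thus each of the three terms in \eqref{ode} is non--negative and not identically zero, and the same is true of $TP$. By induction $T^k1\neq0$ for all $k$.

\subsection{Four dimensions}

We prove that \emph{every matrix element of $U$ in the basis $p^iq^j$ is strictly positive}. That is,
\be\label{pos}
U(p^iq^j)=\sum_{3i'+2j'=3i+2j+1}M_{i'j'}\,p^{i'}q^{j'},\qquad M_{i'j'}>0 .
\ee
The sum is non--empty unless $i=j=0$. It follows that every monomial of degree $n$ occurs in $U^{n-2}\s_2$ with a positive coefficient.

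For a polynomial $f(x)$, define
\be\label{Hint}
g(x)=\frac12\Big(\int_0^x+\int_1^x\Big)\frac{f(x')-f(x)}{x-x'}\,dx' .
\ee
The integrand is a polynomial, so the paths are arbitrary. For $0<x<1$ the kernel is $1/(2|x-x'|)$, and so $f\mapsto g$ is symmetric in $L^2(0,1)$. It sends $x^\ell$ to $-H_\ell x^\ell$ plus lower powers. It is therefore diagonal on the Legendre polynomials, with eigenvalues $-H_\ell$.

Take $f=w^i(1-w)^j$, which is non--negative for $0\leq w\leq1$. Then $U(p^iq^j)=\cyc s^{3i+2j+1}g$, where $g$ is a polynomial in $w$ of degree at most $i+j$. With $v=1-w$, appendix A gives
\be\label{M1}
M_{i'j'}=[v^{j'}]\;\frac{3-v}{(1-v)^{i'+1}}\,g,
\ee
where $[v^{j'}]$ extracts a Taylor coefficient. The allowed indices are $i'=i+1+2r$ and $j'=j-1-3r$, with $r$ an integer. There are two cases.

\medskip\noindent
{\it The case $r\geq0$.} Here $j'<j$. The factor multiplying $g$ in \eqref{M1} has positive Taylor coefficients. So it is enough to show that those of $g$ of order less than $j$ are positive.

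Put $x=\frac12+\sqrt{-1}\,\eta$, so that $v=\eta_0^2-\eta^2$ with $\eta_0=\sqrt3/2$. In \eqref{Hint}, integrate along the real axis to $\frac12$ and then vertically. Let $\eta$ decrease to $\eta_0$, where $f$ has a zero of order $j$. We may drop $f(x)$ and end the paths at $\eta_0$, at the cost of an error $O(|v|^j\ln|v|)$. This leaves
\be\label{kernel}
g=\int_0^{1/2}d\xi\,\frac{\xi\,f|_{w=1/4-\xi^2}}{\xi^2+\eta_0^2-v}
+\int_0^{\eta_0}d\eta'\,\frac{f|_{w=1/4+\eta'^2}}{(\eta_0-\eta')-(\eta_0-\eta)}+O(|v|^j\ln|v|).
\ee
Now $\eta_0-\eta=\eta_0-\sqrt{\eta_0^2-v}$ is a power series in $v$ with positive coefficients and no constant term. Hence both kernels in \eqref{kernel} have positive Taylor coefficients in $v$. The integrals of the first $j$ of these converge, because of the zero of $f$. Since $f\geq0$ on both ranges, $M_{i'j'}>0$.

\medskip\noindent
{\it The case $r<0$.} Here $i'<i$. Equation \eqref{M1} is minus the residue at $w=1$ of
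\be
\frac{(2+w)\,g}{w^{i'+1}(1-w)^{j'+1}} .
\ee
This function is $O(w^{r-1})$ at infinity, and so has no residue there. Hence
\be\label{M2}
M_{i'j'}=[w^{i'}]\;\frac{2+w}{(1-w)^{j'+1}}\,g .
\ee
At $x=0$, $f$ has a zero of order $i$. As $x\to0$ from below, \eqref{Hint} gives
\be
g=\frac12\int_0^1\frac{f(x')\,dx'}{x'-x}+O(|x|^i\ln|x|).
\ee
So the coefficient of $x^k$ in $g$ is $\frac12\int_0^1f(x')\,x'^{-k-1}dx'>0$ for $k<i$. The series $x=\frac12(1-\sqrt{1-4w})=w+w^2+\ldots$ has positive coefficients. Thus the coefficients of $w^k$ in $g$ are also positive for $k<i$, and \eqref{M2} is positive. This proves \eqref{pos}.

\medskip
The first few cases are
\be
Uq=\tfrac{15}4p,\qquad Up=\tfrac12q^2,\qquad Uq^2=\tfrac{49}8pq,\qquad U(pq)=\tfrac5{12}q^3+\tfrac{15}8p^2 .
\ee

\subsection{Eight and ten dimensions}

Here the quadratic term $B$ also contributes, and we argue differently. We show that the polynomials generated by $T$ and $B$ stay close to positive multiples of the power sums $\s_n$.

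In appendix B we construct an inner product on the real homogeneous polynomials of degree $n$. It is invariant under permutations of $s,t,u$, and is nevertheless diagonal in the $s$ channel partial waves:
\be\label{norm}
\|P\|^2=\sum_{\ell\leq n}d_\ell\,\omega_{n,\ell}\,P_\ell^2,\qquad\omega_{n,0}=1,\qquad1\leq\omega_{N,\ell}\leq\omega_{n,\ell}\quad(N\geq n).
\ee
Thus $(s^n,P)=P_0$. For symmetric $P$, invariance then gives $(\s_n,P)=3P_0$. In particular $\|\s_n\|^2=3m_n$, where $m_n=(\s_n)_0$.

We need some elementary bounds. For $a=2$, \eqref{moment} gives
\be
m_n=1+\frac{120\,(-1)^n}{(n+3)(n+4)(n+5)},\qquad
|(\s_n)_2|=\frac{120\,n(n-1)}{(n+3)(n+4)\cdots(n+7)},
\ee
and $|(\s_n)_\ell|\leq|(\s_n)_2|$ for $\ell\geq2$. The second expression is $1/42$ at $n=3$, and has its maximum $2/77$ at $n=4$. Hence, for $n\neq1$ and even $\ell\geq2$,
\begin{gather}
m_n\geq\tfrac9{14},\qquad m_n\geq\tfrac56\ \ (n\neq3),\qquad m_n\geq\tfrac{10}{11}\ \ (n\geq6),\nonumber\\
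|(\s_n)_\ell|\leq\frac{m_n}{27},\qquad\gamma_\ell\leq\frac1{15},\qquad d_\ell\geq27 .\label{bounds}
\end{gather}
The same bounds hold for $a=3$, since $\gamma_\ell$ and the magnitudes of the moments \eqref{moment} decrease with $a$, while $d_\ell$ increases.

For $n\neq1$, let $\K_n$ be the set of symmetric polynomials of degree $n$ of the form
\be\label{cone}
P=P_0\Big(\frac{\s_n}{m_n}+R\Big),\qquad P_0>0,\qquad\|R\|\leq\frac12 .
\ee
This is a convex cone which contains $\s_n$ and does not contain zero. We prove that
\be\label{stable}
T\K_n\subset\K_{n+\nu},\qquad B(\K_n,\K_{n'})\subset\K_{n+n'+\nu+3}.
\ee

Normalize $P_0=1$. In \eqref{cone} we have $R_0=0$, so $R$ is orthogonal to $\s_n$, and
\be\label{two}
\|P-s^n\|^2=\frac3{m_n}+\|R\|^2-1\leq\frac{47}{12}<4 .
\ee

Next we give a criterion for membership of the cone. Let $Q=\cyc(s^N+\rho)$, where $\rho$ has degree $N$ and is even in $z$. Then $Q=\s_N+E$ with $\|E\|\leq3\|\rho\|$. Decompose $E=e\s_N+E_\perp$ orthogonally. Since $Q_0=m_N(1+e)$, we have $Q\in\K_N$ whenever
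\be
\|E_\perp\|+\tfrac12m_N|e|<\tfrac12m_N .
\ee
By the Cauchy--Schwarz inequality, the left hand side is at most $\|E\|\sqrt{1+m_N/12}$. It is therefore sufficient that
\be\label{crit}
\|\rho\|^2<\frac{m_N^2}{3(12+m_N)} .
\ee
By \eqref{bounds}, the right hand side is at least $25/1386$ for $N\geq4$, and at least $50/2343$ for $N\geq6$.

For $Q=TP$, we take $\rho=s^N\sum_{\ell\geq2}d_\ell\gamma_\ell P_\ell C_\ell$. This vanishes if $n=0$. Otherwise $N\geq5$, and \eqref{norm}, \eqref{bounds} and \eqref{two} give $\|\rho\|\leq2/15$. As $4/225<25/1386$, the criterion is met.

For $Q=B(P,P')$ with $P_0=P_0'=1$, we have $N\geq6$ and $\rho=s^N\sum_{\ell\geq2}d_\ell P_\ell P'_\ell C_\ell$. Write
\be
P_\ell P'_\ell=\frac{(\s_n)_\ell}{m_n}P'_\ell+\frac{(\s_{n'})_\ell}{m_{n'}}R_\ell+R_\ell R'_\ell ,
\ee
and note that $|R_\ell|\leq\|R\|/\sqrt{27}$. Bounding the three terms in turn gives
\be
\|\rho\|\leq\frac2{27}+\frac1{54}+\frac1{4\sqrt{27}}<\frac17 .
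\ee
As $1/49<50/2343$, the criterion is met again. This proves \eqref{stable}.

The starting polynomials $1$, $\s_2$, $\s_3$, $\s_2^2=2\s_4$ and $\s_5$ all lie in these cones, and the recursions \eqref{rec8} and \eqref{rec10} have positive coefficients. Hence all the $F_k$, $G_k$, $G'_k$, the $W_k$ with $k\geq1$, and all the iterates of $T$ in \eqref{lead10} have a positive $\ell=0$ partial wave. None of them vanishes, and the two terms in $\E^{(4k+3)}$ cannot cancel at weak coupling. This completes the derivation of \eqref{main}.

\subsection{The $D^6\R^4$ coupling in four dimensions}

By \eqref{main}, $\E_{D^6\R^4}$ is linear in $\ln g_6$. This agrees with~\cite{Pioline,BK} and excludes \eqref{extra}. We now locate the contribution that cancels it in the calculation of~\cite{Basu}.

The three loop $D^6\R^4$ amplitude is proportional to~\cite{Basu3}
\be
\int d\Upsilon\,\Delta_3^{\,\epsilon-1}F_L,\qquad D=4-2\epsilon .
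\ee
The integral is over the Schwinger parameters of the six edges of a tetrahedron, $\Delta_3$ is its Symanzik polynomial, and $F_L$ is the sum over Kaluza--Klein momenta. The term \eqref{extra} comes from regions with one massive loop and two massless loops. The massive edges then form a cycle. A tetrahedron has seven cycles, namely four triangles and three quadrilaterals, and only the triangles were included in~\cite{Basu}.

Let $\alpha_i$ be the parameters of the massive edges, with sum $\alpha$, and let $\tau_i\gg\alpha$ be those of the massless edges. We regulate the infrared by a factor $e^{-M^2\sum\tau_i}$, and define
\be
I=\int_0^\infty d\tau\,\tau^{\epsilon-1}e^{-M^2\tau}=\Gamma(\epsilon)M^{-2\epsilon},\qquad
Z=\int_0^\infty d\alpha\,\alpha^{2+\epsilon}e^{-\alpha{\bf m}^2}.
\ee
The sum of $Z$ over the Kaluza--Klein masses ${\bf m}$ is proportional to $\E_{D^2\R^4}$ as defined in~\cite{Basu}.

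For a triangle,
\be
\Delta_3=\alpha\Delta_2+\sum_i\tau_i\alpha_i(\alpha-\alpha_i)+\alpha_1\alpha_2\alpha_3,\qquad\Delta_2=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1 .
\ee
The logarithmic term is the first correction in the expansion at large $\tau_i$. At fixed $\alpha$, the integral of $\alpha_i(\alpha-\alpha_i)$ is $\alpha^4/12$. Hence the four triangles give
\be\label{tri}
\frac Z6\int d^3\tau\,e^{-M^2\sum\tau_i}\sum_i\frac{\partial}{\partial\tau_i}\Delta_2^{\,\epsilon-1}
=-\frac12ZI^2+\frac12ZM^2\int d^3\tau\,\Delta_2^{\,\epsilon-1}e^{-M^2\sum\tau_i}.
\ee
The last integral is finite at $\epsilon=0$. The first term on the right is the origin of \eqref{extra}.

For a quadrilateral, the massless edges are two opposite edges, and $\Delta_3=\alpha\tau_1\tau_2+\ldots$ at large $\tau_i$. At fixed $\alpha$, the four $\alpha_i$ sweep out a volume $\alpha^3/6$. So the three quadrilaterals give $+\frac12ZI^2$. This cancels both the double and the simple pole of \eqref{tri}, separately for each ${\bf m}$.

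\subsection{The non--analytic terms and the divergences of supergravity}

Evaluating \eqref{lead4}--\eqref{lead8} for the first non--BPS interactions gives
\begin{align}
D=4:&\quad\E_{D^8\R^4}\simeq\frac{15}{8\pi^2}\E_{D^4\R^4}(\ln g_6)^2,&&\E_{D^{10}\R^4}\simeq\frac{245}{48\pi^3}\E_{D^4\R^4}(\ln g_6)^3,\nonumber\\
D=6:&\quad\E_{D^8\R^4}\simeq\frac5{12}\E_{\R^4}(\ln g_4)^2,&&\E_{D^{10}\R^4}\simeq\frac{35}{24}\zeta(3)(\ln g_4)^2,\\
D=8:&\quad\E_{D^{10}\R^4}\simeq\frac{116\pi}{405}\E_{D^4\R^4}\ln g_2,&&\E^{(6)}\simeq\frac{2\pi^3}{10935}\big(27\s_2^3+40\s_3^2\big)(\ln g_2)^3.\nonumber
\end{align}

Pure supergravity is described by the nestings without leaves, and its $L$ loop term has $n=\nu L-3$. In $D=6,8,10$ these nestings are the minimal ones at this value of $n$. Hence the $L$ loop term of the running four graviton coupling has degree in $\ln\mu$ exactly
\be\label{sugra}
L-2\quad(D=6,\ L\geq3),\qquad L\quad(D=8,\ L\geq1),\qquad L-1\quad(D=10,\ L\geq2).
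\ee
By the pole equations of minimal subtraction~\cite{BC}, the highest pole of the $L$ loop counterterm is built from the same nestings, with different non--zero weights. In $D=6$ and $10$ there is only one such nesting. In $D=8$ all nodes have one loop, and $\lambda$ is simply replaced by $-1/\epsilon$. So in each case the pole has the order given in \eqref{sugra}, and its coefficient is a non--zero multiple of the polynomial found above. \emph{A four graviton counterterm is therefore required at every one of these loop orders.} In $D=6$ its highest pole is proportional to $\zeta(3)\s_{2L-3}\R^4/\epsilon^{L-2}$.

In four dimensions, supergravity is finite through six loops~\cite{Beisert}, and it is not known whether the seven loop counterterm $\s_2^2\R^4$ is generated. Suppose that it is. The minimal nestings without leaves then have $\delta=6$, and are chains of one loop nodes ending on this divergence. The $L$ loop term has degree $L-6$, with a coefficient proportional to $U^{L-7}\s_2^2$, which is non--zero by \eqref{pos}. Thus a seven loop divergence of the four graviton amplitude implies a divergence at every higher loop order.

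Our results concern the highest power of $\ln g_d$ in even dimensions. Lower powers involve multiloop nodes, through which vertices with more than four legs mix with the $D^{2n}\R^4$ interactions. In odd dimensions there are no one loop divergences, and such mixing can affect even the highest power. We have not determined these terms.

\appendix

\section{The coefficients of a sum over channels}

Let $g(w)$ be a polynomial of degree at most $N/2$, and write
\be
\cyc s^Ng(w)=\sum_{3i+2j=N}M_{ij}\,p^iq^j .
\ee
The values of $w$ in the three channels are the three roots of
\be
\frac{w^2}{(1-w)^3}=\frac{p^2}{q^3}\equiv\chi .
\ee
For any $i,j$ with $3i+2j=N$, we have $s^N=p^iq^j/[w^i(1-w)^j]$. Hence $M_{ij}$ is the constant term of the Laurent polynomial in $\chi$ obtained by summing $g/[w^i(1-w)^j]$ over the roots.

We extract it by integrating with $d\chi/\chi$ around a large circle. The three roots then together encircle $w=1$ once, clockwise. Using $d\chi/\chi=(2+w)\,dw/[w(1-w)]$, we find
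\be
M_{ij}=-\mathop{\rm Res}_{w=1}\frac{(2+w)\,g}{w^{i+1}(1-w)^{j+1}}=[v^j]\;\frac{3-v}{(1-v)^{i+1}}\,g,\qquad v=1-w .
\ee

\section{A crossing invariant inner product}

We use the classical orthogonal polynomials on a triangle~\cite{DX}. The same inner product is familiar from the conformal analysis of three particle operators~\cite{BDKM}.

Consider the triangle $x_1+x_2+x_3=1$, $x_i\geq0$, with the weight $(x_1x_2x_3)^a$, and set $(s,t,u)=(x_1-\frac13,x_2-\frac13,x_3-\frac13)$. For a homogeneous $P(s,t,u)$ of degree $n$, let $\hat P$ be the unique polynomial which has $P$ as its part of highest degree and is orthogonal to all polynomials of lower degree. Define $(P,P')$ to be the weighted integral of $\hat P\hat P'$, normalized so that $\|s^n\|=1$. This is positive definite and invariant under permutations.

In terms of $x_1$ and $\zeta=(x_2-x_3)/(1-x_1)$, the measure is proportional to
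\be
x_1^a(1-x_1)^{2a+1}(1-\zeta^2)^a\,dx_1\,d\zeta .
\ee
Let $J$ be the monic Jacobi polynomial of degree $n-\ell$ for the weight $x_1^a(1-x_1)^{2\ell+2a+1}$. The polynomials $J(x_1)(1-x_1)^\ell C_\ell(\zeta)$, for $0\leq\ell\leq n$, are orthogonal to each other and to all polynomials of lower degree. Their parts of highest degree are $s^nC_\ell(z)$. The squared norm of $J$ is
\be
\frac{(n-\ell)!\;\Gamma(n-\ell+a+1)\,\Gamma(n+\ell+2a+2)\,\Gamma(n+\ell+3a+2)}{\Gamma(2n+3a+2)\,\Gamma(2n+3a+3)} .
\ee
Dividing by its value at $\ell=0$ gives $\|s^nC_\ell\|^2=\omega_{n,\ell}/d_\ell$, where
\be
\omega_{n,\ell}=\prod_{j=1}^\ell\frac{(n+2a+1+j)(n+3a+1+j)}{(n+1-j)(n+a+1-j)} .
\ee
Each factor exceeds $1$ and decreases with $n$. This proves \eqref{norm}.

\begin{thebibliography}{99}

\bibitem{GRV1} M.~B.~Green, J.~G.~Russo and P.~Vanhove, ``Automorphic properties of low energy string amplitudes in various dimensions,'' arXiv:1001.2535.

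\bibitem{GRV2} M.~B.~Green, J.~G.~Russo and P.~Vanhove, ``String theory dualities and supergravity divergences,'' arXiv:1002.3805.

\bibitem{DGPR} E.~D'Hoker, M.~B.~Green, B.~Pioline and R.~Russo, ``Matching the $D^6R^4$ interaction at two-loops,'' arXiv:1405.6226.

\bibitem{Pioline} B.~Pioline, ``$D^6\R^4$ amplitudes in various dimensions,'' arXiv:1502.03377.

\bibitem{BK} G.~Bossard and A.~Kleinschmidt, ``Loops in exceptional field theory,'' arXiv:1510.07859; ``Cancellation of divergences up to three loops in exceptional field theory,'' arXiv:1712.02793.

\bibitem{BKP} G.~Bossard, A.~Kleinschmidt and B.~Pioline, ``1/8-BPS couplings and exceptional automorphic functions,'' arXiv:2001.05562.

\bibitem{Basu} A.~Basu, ``Non--analytic terms from nested divergences in maximal supergravity,'' arXiv:1604.02667.

\bibitem{GRV3} M.~B.~Green, J.~G.~Russo and P.~Vanhove, ``Low energy expansion of the four-particle genus-one amplitude in type II superstring theory,'' arXiv:0801.0322.

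\bibitem{Basu2} A.~Basu, ``Non-BPS interactions from the type II one loop four graviton amplitude,'' arXiv:1601.04260.

\bibitem{DG} E.~D'Hoker and M.~B.~Green, ``Exploring transcendentality in superstring amplitudes,'' arXiv:1906.01652.

\bibitem{Edison} A.~Edison, M.~Guillen, H.~Johansson, O.~Schlotterer and F.~Teng, ``One-loop matrix elements of effective superstring interactions: $\alpha'$-expanding loop integrands,'' arXiv:2107.08009.

\bibitem{BDDPR} Z.~Bern, L.~J.~Dixon, D.~C.~Dunbar, M.~Perelstein and J.~S.~Rozowsky, ``On the relationship between Yang-Mills theory and gravity and its implication for ultraviolet divergences,'' hep-th/9802162.

\bibitem{GRV4} M.~B.~Green, J.~G.~Russo and P.~Vanhove, ``Modular properties of two-loop maximal supergravity and connections with string theory,'' arXiv:0807.0389.

\bibitem{Pioline2} B.~Pioline, ``String theory integrands and supergravity divergences,'' arXiv:1810.11343.

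\bibitem{HPS} Y.-t.~Huang, H.~Paul and M.~Santagata, ``Non-analytic terms of string amplitudes from partial waves,'' arXiv:2407.15925.

\bibitem{BCDJR} Z.~Bern, J.~J.~M.~Carrasco, L.~J.~Dixon, H.~Johansson and R.~Roiban, ``Manifest ultraviolet behavior for the three-loop four-point amplitude of $N=8$ supergravity,'' arXiv:0808.4112.

\bibitem{Weinberg} S.~Weinberg, ``Phenomenological Lagrangians,'' Physica A {\bf 96} (1979) 327.

\bibitem{BC} M.~B\"uchler and G.~Colangelo, ``Renormalization group equations for effective field theories,'' hep-ph/0309049.

\bibitem{KPV} J.~Koschinski, M.~V.~Polyakov and A.~A.~Vladimirov, ``Leading infrared logarithms from unitarity, analyticity and crossing,'' arXiv:1004.2197.

\bibitem{Kazakov} L.~V.~Bork, D.~I.~Kazakov, M.~V.~Kompaniets, D.~M.~Tolkachev and D.~E.~Vlasenko, ``Divergences in maximal supersymmetric Yang-Mills theories in diverse dimensions,'' arXiv:1508.05570.

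\bibitem{CHW} S.~Caron-Huot and M.~Wilhelm, ``Renormalization group coefficients and the S-matrix,'' arXiv:1607.06448.

\bibitem{Baratella} P.~Baratella, C.~Fernandez, B.~von Harling and A.~Pomarol, ``Anomalous dimensions of effective theories from partial waves,'' arXiv:2010.13809; P.~Baratella, D.~Haslehner, M.~Ruhdorfer, J.~Serra and A.~Weiler, ``RG of GR from on-shell amplitudes,'' arXiv:2109.06191.

\bibitem{inv} J.~M.~Drummond, P.~J.~Heslop, P.~S.~Howe and S.~F.~Kerstan, ``Integral invariants in $N=4$ SYM and the effective action for coincident D-branes,'' hep-th/0305202; G.~Bossard and V.~Verschinin, ``Minimal unitary representations from supersymmetry,'' arXiv:1406.5527; Y.~Wang and X.~Yin, ``Supervertices and non-renormalization conditions in maximal supergravity,'' arXiv:1505.05861.

\bibitem{GPV} A.~Guerrieri, J.~Penedones and P.~Vieira, ``Where is string theory?,'' arXiv:2102.02847.

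\bibitem{IR} S.~Weinberg, ``Infrared photons and gravitons,'' Phys.\ Rev.\ {\bf 140} (1965) B516; R.~Akhoury, R.~Saotome and G.~Sterman, ``Collinear and soft divergences in perturbative quantum gravity,'' arXiv:1109.0270.

\bibitem{Basu3} A.~Basu, ``The $D^6R^4$ term from three loop maximal supergravity,'' arXiv:1407.0535.

\bibitem{Beisert} N.~Beisert, H.~Elvang, D.~Z.~Freedman, M.~Kiermaier, A.~Morales and S.~Stieberger, ``$E_{7(7)}$ constraints on counterterms in $N=8$ supergravity,'' arXiv:1009.1643.

\bibitem{DX} C.~F.~Dunkl and Y.~Xu, {\it Orthogonal Polynomials of Several Variables}, Cambridge University Press.

\bibitem{BDKM} V.~M.~Braun, S.~E.~Derkachov, G.~P.~Korchemsky and A.~N.~Manashov, ``Baryon distribution amplitudes in QCD,'' hep-ph/9902375.

\end{thebibliography}

\end{document}
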